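\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\Nat}{\mathbb{N}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\pool}{\mathbf{p}}
\newcommand{\buf}{\mathbf{t}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\EXPSPACE}{\mathsf{EXPSPACE}}
\newcommand{\DCBP}{\mathsf{DCBP}}
\newcommand{\VASS}{\mathsf{VASS}}
\newcommand{\conf}[1]{\langle #1\rangle}

\title{Context-Bounded Verification of Thread Pools via Short Runs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In a \emph{thread pool}, $N$ workers execute recursive tasks that share memory and
spawn further tasks. Baumann, Majumdar, Thinniyam, and Zetzsche proved that safety
verification of thread-pooled Boolean programs, with at most $K$ context switches per
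task, is $\EXPSPACE$-complete even when $N$ and $K$ are written in binary. Their upper
bound rests on a series of constructions on succinct automata.

We give a short, direct proof of this theorem. We summarize each task by the global
states at its context switches and by the number of tasks it spawns between them. A
Rackoff-style induction shows that a reachable state is reachable with doubly
exponentially many uses of these summaries, \emph{whatever the set of summaries is}. It
then suffices to guess such a run. The proof needs no automata for downward closures, no
succinct machines, and no pumping of stacks.
\end{abstract}

\section{Introduction}

A \emph{thread pool} runs an unbounded supply of tasks on a fixed number $N$ of workers.
An idle worker takes a task from a buffer and stays with it until the task ends. Tasks may
be recursive, they read and write shared variables, and they put new tasks into the buffer.
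Since two interleaved stacks already make verification undecidable, one follows Qadeer and
Rehof~\cite{QR05} and allows each task only $K$ context switches.

We ask whether such a program can reach a given global state. The main theorem of Baumann,
Majumdar, Thinniyam, and Zetzsche~\cite{BMTZ22} is that this problem is
$\EXPSPACE$-complete, for programs with global and local Boolean variables and for $N$ and
$K$ in binary. The difficulty lies in the upper bound, which they obtain in four steps.
First, they represent the downward closure of a succinct pushdown automaton by a doubly
succinct finite automaton. Second, they refine this construction to preserve context
switches. Third, they run $N$ such automata in the transducer-defined control of a vector
addition system with states ($\VASS$). Finally, they compile this system into an ordinary
$\VASS$ and apply Rackoff's theorem~\cite{Rackoff78}.

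The purpose of these steps is to make the pool finite-state, so that Rackoff's theorem
applies. Our observation is that Rackoff's \emph{argument} does not need a finite-state
pool. When a task is picked, we guess its entire future as a \emph{script}, which lists
the global states at its context switches and how many tasks of each type it spawns
between them. There are infinitely many scripts, since these numbers are unbounded.
However, Rackoff's induction works with one threshold $T$ at a time, and we show that at
this stage all numbers from $T$ upwards are interchangeable, including those inside scripts.

The scripts in the pool hold exponentially many numbers. Treating them as further counters
would cost an extra exponential. Instead, our induction ranges only over the $d$ counters
of the buffer, one for each type of task. Each of its stages raises the bound on the length
of runs to an exponential power. Since $d$ is polynomial, the final bound is still doubly
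exponential.

Recursion matters only when we check that a guessed script belongs to a real task. This is
a question about letter counts in a context-free language, and an elementary halving
argument answers it. Our upper bound assumes only textbook facts: Savitch's theorem and the
polynomial-time conversion of pushdown automata to reduced grammars in Chomsky normal form.

\subsubsection*{Related Work}

The closest work is~\cite{BMTZ22}, from which we take the model and the theorem; we know of
no other proof of its upper bound. It builds on Atig, Bouajjani, and Qadeer~\cite{ABQ11},
to whom we owe two ideas: one may discard spawned tasks, and one may describe a task by a
pushdown automaton that guesses the effect of its interruptions. Later work uses downward
closures and succinct $\VASS$ for refinement checking~\cite{BGMTZ23a}; see~\cite{BGMTZ23b}
for a survey of the area.

Guessing the global states at context switches in advance is familiar from Lal and
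Reps~\cite{LR08} and from the linear interfaces of La Torre, Madhusudan, and
Parlato~\cite{LMP10}. Counting spawns and forgetting their order is standard for
asynchronous programs~\cite{SV06,GM12}, which correspond to $N=1$ and $K=0$. Ganty and
Majumdar~\cite{GM12} proved $\EXPSPACE$-completeness in that case, for explicitly given
states.

The induction on the number of finite counters is Rackoff's~\cite{Rackoff78}. His bound is
known to be insensitive to the size of increments (see, e.g.,~\cite{DJLL13}), and Kochems
and Ong~\cite{KO14} use a nested version of it for another model of recursive concurrency.
What we add is its application to increments that are \emph{stored}, unbounded, in the
pool and released later.

Membership in the Parikh image of a context-free grammar is
$\mathsf{NP}$-complete~\cite{Huynh83,Esparza97}. We need only a polynomial space bound for a
variant, which we prove directly. Recursing on the smaller of two subproblems is a standard
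device, in the spirit of space-efficient parsing~\cite{LSH65} and of bounded-index
derivations~\cite{EGKL11}.

\section{Thread-Pooled Programs}

\subsection{Dynamic Networks of Concurrent Boolean Programs ($\DCBP$)}

We recall the model of~\cite{BMTZ22}.

\subsubsection*{Syntax}
A $\DCBP$ $\cD$ has $m$ global and $n$ local Boolean variables. We write $G=\{0,1\}^m$ for
its \emph{global states} and $B=\{0,1\}^n$ for its \emph{local states}. It also has a stack
alphabet $\Gamma$, an initial global state $g_0\in G$, an initial symbol
$\gamma_0\in\Gamma$, and relations
\[
R^{c}_{\alpha,x},\ R^{s}_{\alpha}\subseteq (G\times B)^2
\qquad\text{and}\qquad
R^{r}_{\gamma},\ R^{t}\subseteq G^2 .
\]
Here $\gamma\in\Gamma$, $\alpha\in\Gamma\cup\{\varepsilon\}$, and
$x\in\Gamma\cup\bar\Gamma\cup\{\varepsilon\}$, where $\bar\gamma\in\bar\Gamma$ means
``pop $\gamma$''. Each relation is given by a length-preserving transducer, that is, a
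finite automaton reading pairs of bits. The size $|\cD|$ is $m+n+|\Gamma|$ plus the sizes
of the transducers. Thus all relations can be listed in time $2^{O(|\cD|)}$.

\subsubsection*{Semantics}
Fix a pool size $N\ge1$ and a context bound $K\ge0$. The \emph{local configuration}
$(b,w,i)\in B\times\Gamma^*\times\Nat$ of a task consists of its local state, its stack,
and the number of times it has been swapped out. A \emph{configuration}
$\conf{g,a,\pool,\buf}$ consists of a global state $g$, the local configuration $a$ of the
active task, a multiset $\pool$ of local configurations (the \emph{pool}), and a multiset
$\buf\in\Nat^\Gamma$ of pending tasks (the \emph{buffer}). If no task is active, we write
$a=\#$ and speak of a \emph{schedule point}. With $[y]$ denoting a singleton multiset and
$[\varepsilon]$ the empty one, the transitions are as follows.
\begin{description}
\item[\normalfont\textsc{Step}]
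$\conf{g,(b,w,i),\pool,\buf}\to\conf{g',(b',w',i),\pool,\buf+[\alpha]}$
if $(gb,g'b')\in R^c_{\alpha,x}$, and either $x\in\Gamma\cup\{\varepsilon\}$ and $w'=xw$,
or $x=\bar\gamma$ and $w=\gamma w'$.
\item[\normalfont\textsc{Swap}]
$\conf{g,(b,w,i),\pool,\buf}\to\conf{g',\#,\pool+[(b',\alpha w,i+1)],\buf}$
if $(gb,g'b')\in R^s_\alpha$.
\item[\normalfont\textsc{Resume}]
$\conf{g,\#,\pool+[(b,\gamma w,i)],\buf}\to\conf{g',(b,\gamma w,i),\pool,\buf}$
if $(g,g')\in R^r_\gamma$ and $i\le K$.
\item[\normalfont\textsc{Terminate}]
$\conf{g,(b,\varepsilon,i),\pool,\buf}\to\conf{g',\#,\pool,\buf}$ if $(g,g')\in R^t$.
\item[\normalfont\textsc{Pick}]
$\conf{g,\#,\pool,\buf+[\gamma]}\to\conf{g,\#,\pool+[(0^n,\gamma,0)],\buf}$ if $|\pool|<N$.
\end{description}
Runs start in $\conf{g_0,\#,[(0^n,\gamma_0,0)],\emptyset}$. We have built the context bound
into \textsc{Resume}, so each task is resumed at most $K+1$ times. Note that a task that
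never terminates occupies its worker forever.

\subsection{The Decision Problem and the Main Result}

\emph{Thread-pooled context-bounded reachability} is the following problem.
\begin{description}
\item[Given] A $\DCBP$ $\cD$, a global state $g_f$, and numbers $N$ and $K$ in binary.
\item[Question] Does some run of $\cD$ with pool size $N$ and context bound $K$ visit $g_f$?
\end{description}

\begin{theorem}[Safety of Thread Pools~\cite{BMTZ22}]\label{thm:main}
Thread-pooled context-bounded reachability is complete for $\EXPSPACE$.
\end{theorem}

\subsection{Outline of the Proof}

The \textbf{first step} (Section~\ref{sec:short}) introduces script systems and bounds the
length of their shortest runs. The \textbf{second step} (Section~\ref{sec:tasks}) turns a
$\DCBP$ into a script system and shows how to recognize its scripts. The \textbf{third
step} (Section~\ref{sec:upper}) combines the two into an algorithm. For completeness,
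Section~\ref{sec:lower} derives the known lower bound from Lipton's theorem.

\section{Script Systems and Short Runs}\label{sec:short}

\subsection{Script Systems}

Fix finite sets $G$ and $\Gamma$, a target $g_f\in G$, and numbers $N$ and $K$. A
\emph{move} is a triple $(g,v,g')\in G\times\Nat^\Gamma\times G$. A \emph{script} is a word
of at most $K+1$ moves, possibly followed by a symbol $\bot$. A \emph{script system}
assigns to each $\gamma\in\Gamma$ a set $S_\gamma$ of scripts. These sets are arbitrary;
they need not be finite or even decidable.

A \emph{configuration} $c=(g,\sigma_1,\dots,\sigma_N,\buf)$ consists of a global state
$g\in G$, one script in each of $N$ \emph{slots}, and a buffer
$\buf\in(\Nat\cup\{\omega\})^\Gamma$. We call the entries of $\buf$ \emph{counters}. The
value $\omega$ exceeds every integer and is unchanged by adding or subtracting one. There
are two kinds of steps.
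\begin{description}
\item[\normalfont\textsc{Load}] If $\sigma_j=\varepsilon$ and $\buf(\gamma)\ge1$, decrement
$\buf(\gamma)$ and put some $\sigma\in S_\gamma$ into slot $j$.
\item[\normalfont\textsc{Play}] If $\sigma_j$ begins with a move $(g,v,g')$ and $g$ is the
current global state, delete this move, add $v$ to $\buf$, and change the global state to
$g'$.
\end{description}
No step deletes $\bot$, so this symbol blocks its slot for good. Let $\dist(c)$ be the
least number of steps leading from $c$ to a configuration with global state $g_f$, or
$\infty$ if there is no such run.

The \emph{numbers} of a script or configuration are the entries of its vectors, including
the buffer. Its \emph{shape} is what remains when all numbers are erased. With
$d=|\Gamma|$, a configuration contains at most $r$ numbers and has one of at most $H$
shapes, where
\[
r=d\,\bigl(N(K+1)+1\bigr),\qquad H=|G|\cdot\bigl(2\,(|G|^2+1)^{K+1}\bigr)^N .
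\]

\subsection{Short Runs}

\begin{theorem}[Short Runs]\label{thm:short}
Let $L=H^{(r+1)^d}$. In every script system, $\dist(c)<\infty$ implies $\dist(c)<L$.
\end{theorem}

For $T\in\Nat$, \emph{capping at $T$} replaces each number $y$, including $\omega$, by
$\min(y,T)$. For scripts or configurations, we write $c\equiv_T c'$ if capping at $T$ makes
them equal. On configurations, $\equiv_T$ has at most $H(T+1)^r$ classes. For
$I\subseteq\Gamma$, let $C_I$ be the set of configurations whose finite counters are
exactly those in $I$. Steps never leave $C_I$.

The theorem follows from two lemmas. The first says that a run of at most $T$ steps cannot
tell $\equiv_T$-equivalent configurations apart. The second extends this to longer runs,
once $T$ bounds the distances with one finite counter fewer.

\begin{lemma}\label{lem:replay}
Let $c_0\to\dots\to c_\ell$ be a run with $\ell\le T$, and let $c'_0\equiv_T c_0$. Then
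there is a run $c'_0\to\dots\to c'_\ell$ through the same global states. Wherever the first
run loads $\sigma\in S_\gamma$, the second may load any $\sigma'\in S_\gamma$ with
$\sigma'\equiv_T\sigma$.
\end{lemma}

\begin{proof}
We maintain $c'_i\equiv_{T-i}c_i$. For $i<\ell$ we have $T-i\ge1$, so $c_i$ and $c'_i$ have
the same shape and the same positive counters. Hence the step taken at $c_i$ is also
enabled at $c'_i$. Adding equivalent vectors and loading equivalent scripts preserve
$\equiv_{T-i}$. Decrementing a counter on both sides leaves the configurations
$\equiv_{T-i-1}$-equivalent.
\end{proof}

\begin{lemma}\label{lem:distance}
Let $I\subseteq\Gamma$ and $T\in\Nat$. Suppose that, for each $\gamma\in I$, all finite
distances in $C_{I\setminus\{\gamma\}}$ are at most $T$. Then $\dist(c)=\dist(c')$ for all
$c,c'\in C_I$ with $c\equiv_T c'$.
\end{lemma}

\begin{proof}
By symmetry, it suffices to show $\dist(c')\le\dist(c)$ when $\dist(c)$ is finite. We use
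induction on $\dist(c)$. If $\dist(c)\le T$, we apply Lemma~\ref{lem:replay}. So let
$\dist(c)>T$.

We claim that every counter $\gamma\in I$ is below $T$ in $c$. Otherwise, raising it to
$\omega$ gives a configuration $\hat c\in C_{I\setminus\{\gamma\}}$ with
$\hat c\equiv_T c$. Every run from $c$ can be repeated from $\hat c$, so $\dist(\hat c)$ is
finite and therefore at most $T$. Lemma~\ref{lem:replay} now gives $\dist(c)\le T$, a
contradiction.

By the claim, $c$ and $c'$ have \emph{the same} buffer. Let $c\to e$ be the first step of a
shortest run to $g_f$, and let $c'\to e'$ be the step of the same kind in the same slot,
loading the same script in the case of a \textsc{Load}. A \textsc{Load} changes both
buffers identically, and a \textsc{Play} adds to them two vectors that agree after capping
at $T$. In both cases $e\equiv_T e'$, with no loss in the threshold. By induction,
$\dist(c')\le1+\dist(e')\le1+\dist(e)=\dist(c)$.
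\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:short}]
Let $L_k=H^{(r+1)^k}$. We show by induction on $k=|I|$ that all finite distances in $C_I$
are less than $L_k$. The hypothesis of Lemma~\ref{lem:distance} holds vacuously with $T=0$
if $k=0$, and by induction with $T=L_{k-1}-1$ if $k\ge1$. The configurations on a shortest
run to $g_f$ have pairwise different distances. By the lemma, they lie in pairwise
different classes of $\equiv_T$, so there are at most $H(T+1)^r$ of them. For $k=0$ this is
$L_0$. For $k\ge1$ it is $H\,L_{k-1}^{\,r}\le L_{k-1}^{\,r+1}=L_k$. Finally,
$L_k\le L_d=L$.
\end{proof}

\section{From $\DCBP$ to Script Systems}\label{sec:tasks}

\subsection{The Scripts of a Task}

Fix an instance $(\cD,g_f,N,K)$. A \emph{segment} consists of one \textsc{Resume}, any
number of \textsc{Step}s, and then a \textsc{Swap}, a \textsc{Terminate}, or nothing. In the
last case the segment is \emph{open}, and we require it to end in the global state $g_f$.
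The \emph{label} of a segment is the move $(g,v,g')$, where $g$ is the global state before
the \textsc{Resume}, $v$ counts the tasks spawned, and $g'$ is the last global state.
Whether a segment can be executed at a schedule point depends only on the global state and
on the local configuration of the resumed task. The other tasks in the pool are untouched,
and the buffer grows by $v$.

A \emph{solo execution} of $\gamma$ is a sequence of at most $K+1$ segments in which the
first resumes $(0^n,\gamma,0)$, and each later one resumes the local configuration that its
predecessor swapped out. The global state may change arbitrarily between segments. The
\emph{script} of a solo execution is its sequence of labels, followed by $\bot$ unless it
ends with \textsc{Terminate}. In particular, the empty solo execution has the script $\bot$.

Let $S_\gamma$ consist of the scripts of all solo executions of $\gamma$, together with all
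scripts obtained from them by decreasing numbers. This defines a script system $\cS$. We
start it in $c_{\mathrm{init}}=(g_0,\varepsilon,\dots,\varepsilon,[\gamma_0])$.

\begin{lemma}\label{lem:reduction}
Some run of $\cD$ visits $g_f$ if and only if $\dist(c_{\mathrm{init}})<\infty$ in $\cS$.
\end{lemma}

\begin{proof}
We may start $\cD$ in $\conf{g_0,\#,\emptyset,[\gamma_0]}$, because the only transition
from there is the \textsc{Pick} leading to its initial configuration. In both systems, we
consider runs that stop at their first visit to $g_f$.

Such a run of $\cD$ is a sequence of \textsc{Pick}s and segments, and the segments of each
picked task form a solo execution. Replace each \textsc{Pick} by a \textsc{Load} of the
script of that solo execution, and each segment by a \textsc{Play} in the slot of its task.
Thanks to $\bot$, a slot becomes empty exactly when its task terminates. Hence at every
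schedule point the nonempty slots correspond one-to-one to the tasks in the pool, and the
global states and buffers agree. So each step is enabled, and we obtain a run of $\cS$ to
$g_f$.

Conversely, take such a run of $\cS$. For each loaded script, fix a solo execution that
witnesses its membership in $S_\gamma$. Replace each \textsc{Load} by a \textsc{Pick}, and
each \textsc{Play} by the next segment of the solo execution for that slot. An open segment
ends in $g_f$, so it can only come last. At every schedule point, the following invariant
holds:
\begin{itemize}
\item the global states agree, and the buffer of $\cD$ is at least the buffer of $\cS$;
\item the nonempty slots correspond one-to-one to the tasks in the pool, and each task is
in the local configuration that its solo execution has reached.
\end{itemize}
The invariant guarantees that the next \textsc{Pick} or segment can be executed. It is
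preserved because a segment spawns at least the tasks listed in the move it replaces. Thus
$\cD$ visits $g_f$.
\end{proof}

\subsection{Recognizing Scripts}

\begin{lemma}\label{lem:recognize}
Given $\cD$, $g_f$, $\gamma$, and a script $\sigma$ written with binary numbers in
$|\sigma|$ bits, one can decide whether $\sigma\in S_\gamma$ in space polynomial in
$2^{|\cD|}+|\sigma|$.
\end{lemma}

We first treat the underlying question on grammars. For a word $w\in\Sigma^*$, let
$\Psi(w)\in\Nat^\Sigma$ be its vector of letter counts. For $u\in\Nat^\Sigma$, let $\|u\|$
be the sum of its entries.

\begin{lemma}\label{lem:cover}
Given a context-free grammar and a vector $v$ in binary, one can decide in polynomial space
whether the grammar generates a word $w$ with $\Psi(w)\ge v$.
\end{lemma}

\begin{proof}
For $v=0$ this is a nonemptiness test. Otherwise the empty word is irrelevant, so we may
assume that the grammar is in Chomsky normal form and that every nonterminal derives some
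word. The following nondeterministic procedure checks whether a nonterminal $X$ derives a
word $w$ with $\Psi(w)\ge u$.
\begin{enumerate}
\item If $u=0$, succeed. Otherwise guess a rule for $X$.
\item For a rule $X\to a$, succeed if $u\le\Psi(a)$, and fail otherwise.
\item For a rule $X\to YZ$, guess a decomposition $u=u_Y+u_Z$. Of the pairs $(Y,u_Y)$ and
$(Z,u_Z)$, check one with the smaller norm by a recursive call. If this succeeds, overwrite
$(X,u)$ with the other pair and go to~1.
\end{enumerate}
The procedure is correct, because $\Psi(w_1w_2)\ge u$ holds exactly when $u=u_1+u_2$ for
some nonnegative $u_1\le\Psi(w_1)$ and $u_2\le\Psi(w_2)$. Each recursive call at least
halves $\|u\|$. Started on the start symbol and $v$, the procedure therefore keeps at most
$\log_2\|v\|+2$ frames, each of polynomial size. Savitch's theorem removes the
nondeterminism.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:recognize}]
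Let the moves of $\sigma$ be $(g_1,v_1,g'_1),\dots,(g_k,v_k,g'_k)$. If $k=0$, then
$\sigma\in S_\gamma$ exactly when $\sigma=\bot$. Otherwise, we write down a pushdown
automaton that runs the solo executions of $\gamma$ whose scripts have the shape of
$\sigma$.

The automaton keeps the stack of the task, initially $\gamma$, above a bottom marker. For
$1\le j\le k$, it has states $(j,b)$, used before segment $j$, and $(j,g,b)$, used inside
segment $j$. It starts in $(1,0^n)$. From $(j,b)$ it simulates a \textsc{Resume} from the
global state $g_j$. Inside segment $j$ it simulates \textsc{Step}s, reading the letter
$(j,\alpha)$ whenever a task $\alpha\in\Gamma$ is spawned. For $j<k$, a \textsc{Swap} into
$g'_j$ with new local state $b'$ leads to $(j+1,b')$. If $\sigma$ does not end in $\bot$,
the automaton accepts by a \textsc{Terminate} into $g'_k$ in segment $k$. If $\sigma$ ends
in $\bot$, it accepts by a \textsc{Swap} into $g'_k$ in segment $k$ or, when $g'_k=g_f$, in
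any state $(k,g_f,b)$.

Put $v(j,\alpha)=v_j(\alpha)$. Then $\sigma\in S_\gamma$ if and only if the automaton
accepts a word $w$ with $\Psi(w)\ge v$. The automaton, and hence an equivalent grammar, can
be built in time polynomial in $2^{|\cD|}+k$. Now apply Lemma~\ref{lem:cover}.
\end{proof}

\section{Thread-Pooled Reachability is in $\EXPSPACE$}\label{sec:upper}

\begin{proof}[Proof of the upper bound in Theorem~\ref{thm:main}]
Let $L$ be the bound of Theorem~\ref{thm:short} for $\cS$. The algorithm guesses, step by
step, a run of $\cS$ from $c_{\mathrm{init}}$ that has fewer than $L$ steps and loads only
scripts whose numbers are at most $L$. It checks each loaded script by
Lemma~\ref{lem:recognize}, and it accepts on reaching $g_f$.

If the algorithm accepts, then $\cD$ can visit $g_f$ by Lemma~\ref{lem:reduction}.
Conversely, suppose that $\cD$ can visit $g_f$. By Lemma~\ref{lem:reduction} and
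Theorem~\ref{thm:short}, $\cS$ reaches $g_f$ in fewer than $L$ steps. Cap every script
loaded in this run at $L$. The capped scripts still belong to their sets $S_\gamma$, which
are closed under decreasing numbers. By Lemma~\ref{lem:replay} with $T=L$, we still have a
run to $g_f$, and the algorithm can guess it.

Let $s$ be the size of the input. Then $d,m\le s$ and $N,K\le2^s$, so $r$ and $\log H$ are
$2^{O(s)}$. Hence
\[
\log L=(r+1)^d\log H=2^{O(s^2)} .
\]
The algorithm stores only a step count and the current configuration, which consists of a
shape and at most $r$ numbers, each at most $L^2$. This takes $2^{O(s^2)}$ bits, and so does
each use of Lemma~\ref{lem:recognize}. By Savitch's theorem, the problem is in $\EXPSPACE$.
\end{proof}

\section{Thread-Pooled Reachability is $\EXPSPACE$-hard}\label{sec:lower}

As observed in~\cite{BMTZ22}, hardness is inherited from asynchronous
programs~\cite{GM12}. We spell out a reduction in the present notation. Consider a $\VASS$
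with states $Q$ and counters $1,\dots,d$ over $\Nat$, in which each edge increments or
decrements one counter by one. Lipton's theorem~\cite{Lipton76} (see
also~\cite{Esparza98}) states that it is $\EXPSPACE$-hard to decide whether a given state
$q_f$ is reachable, with any counter values, from a given state $q_0$ with all counters
zero.

\begin{proof}[Proof of the lower bound in Theorem~\ref{thm:main}]
Take $N=1$, $K=0$, no local variables, and $\Gamma=\{\gamma_0,\dots,\gamma_d\}$. Encode $Q$
in the global variables, with $g_0=q_0$ and $g_f=q_f$. For $i\ge1$, let
$R^c_{\gamma_i,\varepsilon}$ contain the pairs $(q,q')$ joined by an edge incrementing
counter $i$, and let $R^r_{\gamma_i}$ contain those joined by an edge decrementing it. Let
$R^r_{\gamma_0}$, $R^t$, and all $R^c_{\varepsilon,\bar\gamma}$ be the identity on $Q$. All
other relations are empty. Each relation is a list of polynomially many pairs, so a
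transducer for it can be built in polynomial time.

Read counter $i$ as the number of tasks $\gamma_i$ that have been spawned but not yet
resumed. There are no swaps, so no task is resumed twice. Hence each transition of the
$\DCBP$ either performs an edge of the $\VASS$ or leaves the state and the counters
unchanged. Conversely, after resuming $\gamma_0$, the $\DCBP$ can follow any run of the
$\VASS$. An increment is one \textsc{Step} of the active task. To decrement counter $i$, the
active task pops its only symbol and terminates, and then a task $\gamma_i$ is picked and
resumed. So $q_f$ is reachable in one system exactly when it is reachable in the other.
\end{proof}

\section{Discussion}

The proof separates the two sources of unboundedness in a thread pool. The buffer is handled
by Theorem~\ref{thm:short}, whose bound depends only on $|G|$, $|\Gamma|$, $N$, and $K$, and
not on what a task can compute. Stacks and local variables affect the complexity only
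through Lemma~\ref{lem:recognize}. The upper bound therefore carries over to any other kind
of task code for which $\sigma\in S_\gamma$ can be decided in space polynomial in $|\sigma|$
and exponential in the size of the program.

The formula $\log L=(r+1)^d\log H$ also explains why binary parameters are harmless: $N$ and
$K$ do not occur in the exponent $d$. If spawned tasks could receive Boolean arguments, $d$
would become exponential, and the same argument would give the $\mathsf{2EXPSPACE}$ upper
bound noted in~\cite{BMTZ22}.

We have not reproved the other results of~\cite{BMTZ22}. Their succinct representation of
downward closures is of independent interest, although Theorem~\ref{thm:main} does not need
it. Their $\mathsf{3EXPSPACE}$-completeness theorem concerns programs without a bound on the
pool. There, configurations have infinitely many shapes, and our counting argument does not
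apply.

\end{document}
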